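\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PV}{{\rm P.V.}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Linear vortex symmetrization: a short proof]{Linear vortex symmetrization: a short proof of the bounds on the spectral density function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gevrey bounds of Ionescu and Jia for the spectral density function of the $2d$ Euler equations linearized around a radially decreasing vortex, and of the resulting decomposition of the vorticity. The starting point is that for angular modes $|k|\ge2$ the Rayleigh form is coercive on $H^1$, uniformly in the spectral parameter. The spectral density function is then a scalar amplitude times a function which does not depend on the initial data. The regularity of this function comes from differentiating an inverse operator, and its sharp decay from two explicit barriers.
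\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

We consider the two dimensional incompressible Euler equations near a steady vortex with vorticity $\Omega(r)$ and velocity $U(r)e_\theta$, where $U(r)=r^{-1}\int_0^r s\,\Omega(s)\,ds$. In polar coordinates the linearized equations are
\begin{equation}\label{lin}
\partial_t\omega+\frac{U(r)}{r}\partial_\theta\omega-\frac{\Omega'(r)}{r}\partial_\theta\psi=0,\qquad \Delta\psi=\omega .
\end{equation}
When $\Omega$ is decreasing, the nonradial part of $\omega$ winds into a spiral and tends weakly to zero. Bassom and Gilbert \cite{BG} described this by matched asymptotics, and found that the $k$-th mode is governed near the origin by the exponent $\sqrt{k^2+8}$. Bedrossian, Coti Zelati and Vicol \cite{BCV} proved symmetrization, inviscid damping and vorticity depletion in weighted Sobolev spaces. Ren, Wang, Wei and Zhang \cite{RWWZ} later approached the problem by a vector field method.

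\subsection{Motivation and the spectral density function}
The nonlinear damping theorems for shear flows \cite{BM,IJacta,MZ} are set in Gevrey spaces. With the nonlinear problem for vortices in mind, Ionescu and Jia \cite{IJ} proved that the spectral density function of \eqref{lin} has exactly the Gevrey regularity of the data, with spatial weights that capture depletion. Jia \cite{J} used these bounds to justify the predictions of \cite{BG}, referring to \cite{IJ} for their proof. We know of no other proof.

The argument in \cite{IJ} is long. It constructs an auxiliary Green's function with Gevrey bounds, proves four weighted limiting absorption principles by contradiction, and runs commutator estimates separately for the resolvent and for its jump, in two ranges of the spectral parameter. Here we prove the same theorems without these steps, and without using any result of \cite{IJ}.

\subsection{Main equations and assumptions on the background flow}
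We keep the hypotheses and most of the notation of \cite{IJ}. Let $\langle r\rangle^2=2+r^2$ and $\langle k,\xi\rangle^2=2+k^2+\xi^2$.

\begin{assumption}\label{A1}
For some $C_\ast>0$ and $c_\ast<0$, all $r>0$ and all integers $j\ge0$,
\[
0<\Omega(r)\le \frac{C_\ast}{\langle r\rangle^6},\qquad \Omega'(r)<0,\qquad
\Big|(r\partial_r)^j\Big(\frac{\Omega'(r)}{r}-\frac{c_\ast}{\langle r\rangle^8}\Big)\Big|\le \frac{C_\ast^{j+1}(j!)^2r^2}{\langle r\rangle^{10}}.
\]
\end{assumption}

With $r=e^v$ put $B(v)=U(r)/r$, $D(v)=\Omega'(r)/r$ and $B_0=B(-\infty)$. For $k\in\Z\setminus\{0\}$ let $f_k(t,v)$ and $\phi_k(t,v)$ be the $k$-th angular Fourier coefficients of $\omega$ and $\psi$. Then
\begin{equation}\label{evol}
\partial_tf_k+ik(Bf_k-D\phi_k)=0,\qquad \phi_k=-(k^2-\partial_v^2)^{-1}(e^{2v}f_k),\qquad f_k(0)=f_0^k .
\end{equation}
We take the solution with $e^{2v}f_k\in C^1([0,\infty);L^2(\R))$, a class which contains that of \cite{IJ}. The associated Rayleigh equation is
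\begin{equation}\label{ray}
(k^2-\partial_v^2)\Pi+\frac{e^{2v}D}{B-c}\,\Pi=\frac{e^{2v}f_0^k}{B-c},\qquad \Pi\in H^1(\R).
\end{equation}
For $c\notin\R$ there is at most one solution: test the homogeneous equation with $\overline\Pi$, take imaginary parts, and use $D<0$. Existence is proved below. For $\iota\in\{+,-\}$ and $\epsilon>0$ we write $\Pi^\iota_{k,\epsilon}(v,w)$ for the solution with $c=B(w)-i\iota\epsilon$.

\subsection{Main results}
Fix an integer $k^\dagger\ge5$ and set
\[
\varkappa_k=\min\{|k|,k^\dagger\},\qquad \mu_k=\sqrt{k^2+8},\qquad \mu_k^\ast=(9\mu_k+|k|+2)/10,\qquad v_\pm=\max\{\pm v,0\}.
\]
Let $d_w(v,v')$ be the length of the part of $[-w_-,0]$ lying between $v$ and $v'$. The weights are
\[
\varpi_{k,w}(v,v')=e^{-|k||v-v'|-(\mu_k-|k|)d_w(v,v')},\qquad
\vartheta(w)=\varpi_{\varkappa_k,w}(w,0)=e^{-\mu_{\varkappa_k}w_--\varkappa_kw_+}.
\]
Fix cutoffs $\Phi_0$, supported in $(-\infty,-1)$ and equal to $1$ on $(-\infty,-2]$, and $\Phi^\ast$, supported in $(-4,4)$ and equal to $1$ on $[-2,2]$. The Fourier transforms of $\Phi_0'$ and $\Phi^\ast$ are assumed to be $O(e^{-\langle\xi\rangle^{8/9}})$. Define
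\[
\|f\|_\delta=\big\|e^{\delta\langle k,\xi\rangle^{1/2}}\widehat f(\xi)\big\|_{L^2},\qquad \|f\|_{\delta,w_\ast}=\|\Phi^\ast(\cdot-w_\ast)f\|_\delta .
\]

\begin{assumption}\label{A2}
There are constants $M_k^\dagger$ and $\sigma_k$, with $\sigma_k=0$ for $|k|>k^\dagger$, such that $F_{0k}=f_0^k-(\sigma_k/c_\ast)De^{|k|v}\Phi_0$ satisfies
\[
\|F_{0k}\|_{\delta_1,j}\le M_k^\dagger\,\frac{e^{\mu^\ast_{\varkappa_k}j}}{1+e^{(\mu^\ast_{\varkappa_k}+\varkappa_k+8)j}},\qquad j\in\Z .
\]
If $|k|=1$, the orthogonality condition $\int_\R e^{3v}f_0^k\,dv=0$ holds.
\end{assumption}

Put $M_k=M_k^\dagger+|\sigma_k|$ and $\Gamma^\iota_{k,\epsilon}=\Pi^\iota_{k,\epsilon}-(\sigma_k/c_\ast)e^{|k|v}\Phi_0(v)$. Implied constants may depend on $\Omega$, $k^\dagger$, $\delta_1$ and the cutoffs. They never depend on $k$, $t$, $\epsilon$, $v_\ast$, $w_\ast$ or the data. The next two statements are Theorems 1.4 and 1.5 of \cite{IJ}.

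\begin{theorem}\label{T1}
Under Assumption \ref{A1} there is $\delta_0>0$, depending only on $\Omega$ and the cutoffs, with the following property. Let $k\ne0$ and let Assumption \ref{A2} hold with $0<\delta_1\le\delta_0$. Then
\begin{equation}\label{T1.0}
\|\Gamma^\iota_{k,\epsilon}(\cdot,w)\|_{L^2}\lesssim M_k/|k|,\qquad w\in\R,\quad 0<\epsilon\le1,
\end{equation}
and $\Gamma_k=-i\lim_{\epsilon\to0+}(\Gamma^+_{k,\epsilon}-\Gamma^-_{k,\epsilon})$ exists in $L^2_{\rm loc}(\R^2)$. The profile $\Theta_k(v,w)=\Gamma_k(v+w,w)$ has the following properties for all $v_\ast,w_\ast\in\R$.

{\it (i) Bounds away from $v=0$.} The function $\Theta^{w_\ast}_{k,v_\ast}=\Theta_k\,\Phi^\ast(v-v_\ast)\Phi^\ast(w-w_\ast)(1-\Phi^\ast(v))$ satisfies
\[
\Big\|(|k|+|\xi|)\big[e^{\delta_0\langle k,\xi\rangle^{1/2}}+e^{\delta_1\langle k,\eta\rangle^{1/2}}\big]\widehat{\Theta^{w_\ast}_{k,v_\ast}}(\xi,\eta)\Big\|_{L^2}\lesssim M_k\vartheta(w_\ast)\,\varpi_{\varkappa_k,w_\ast}(v_\ast+w_\ast,w_\ast).
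\]

{\it (ii) Bounds near $v=0$.} The function $\Theta_k^{w_\ast}=\Theta_k\,\Phi^\ast(v)\Phi^\ast(w-w_\ast)$ satisfies
\[
\big\|(|k|+|\xi|)e^{\delta_1\langle k,\eta\rangle^{1/2}}\widehat{\Theta_k^{w_\ast}}(\xi,\eta)\big\|_{L^2}\lesssim M_k\vartheta(w_\ast).
\]

{\it (iii) The equation.} There is $\digamma_k\in C^\infty(\R)$ with $\|\digamma_k\|_{\delta_1,w_\ast}\lesssim M_k\vartheta(w_\ast)$ such that
\begin{equation}\label{T1.3}
(k^2-\partial_v^2)\Theta_k+\PV\frac{e^{2v+2w}D(v+w)\Theta_k}{B(v+w)-B(w)}=2\pi\frac{e^{2w}\big(F_{0k}(w)-D(w)\digamma_k(w)\big)}{B'(w)}\,\delta(v).
\end{equation}

{\it (iv) Refined regularity.} Let $\zeta:[-10,10]\to\R$ satisfy $|\zeta'|\ge1/A$ and $|\zeta^{(n)}|\le A^{n+1}(n!)^2$ for all $n\geq0$, and let
\[
\mathcal H_{w_\ast}(v,\rho,w)=\Theta_k(\zeta(v+\rho)-\zeta(\rho),w)\,\Phi^\ast(v)\Phi^\ast(\rho)\Phi^\ast(w-w_\ast).
\]
Then for some $\delta_1'>0$ depending on $A$ and $\delta_1$,
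\[
\Big\|(|k|+|\alpha|)\big[e^{\delta_1'\langle k,\xi\rangle^{1/2}}+e^{\delta_1\langle k,\eta\rangle^{1/2}}\big]\widehat{\mathcal H_{w_\ast}}(\alpha,\xi,\eta)\Big\|_{L^2}\lesssim_A M_k\vartheta(w_\ast).
\]

{\it (v) Representation formula.} We have $f_k=-e^{-2v}(k^2-\partial_v^2)\phi_k$ and
\[
\phi_k(t,v)=-\frac1{2\pi}\int_\R e^{-iktB(w)}\Theta_k(v-w,w)B'(w)\,dw .
\]
\end{theorem}

\begin{theorem}\label{T2}
Under the same assumptions write $f_k=f_k^1+f_k^2$, where
\[
f_k^1(t,v)=\frac{e^{-2v}}{2\pi}\int_\R e^{-iktB(w)}\big[(k^2-\partial_v^2)\Theta_k\big](v-w,w)\,\Phi^\ast(v-w)B'(w)\,dw
\]
and $f_k^2$ has $1-\Phi^\ast$ in place of $\Phi^\ast$. There is $\delta_1''>0$ depending on $\delta_1$ such that, for $t\ge0$ and $v_\ast\in\R$,
\[
\big\|e^{iktB}f_k^1(t)\big\|_{\delta_1'',v_\ast}+\langle t\rangle|B'(v_\ast)|\,\big\|f_k^2(t)\big\|_{\delta_0,v_\ast}\lesssim M_k\,e^{-8(v_\ast)_+}\vartheta(v_\ast).
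\]
\end{theorem}

\subsection{Remarks on the main theorems}
(i) We allow complex data. For real data $\Gamma^-_{k,\epsilon}=\overline{\Gamma^+_{k,\epsilon}}$, so $\Gamma_k=2\lim\im\Gamma^+_{k,\epsilon}$ as in \cite{IJ}.

(ii) In \cite{IJ} the bound \eqref{T1.0} requires $\epsilon<\epsilon_\ast e^{-2|w|}$. We do not need this restriction. Our proof of Theorem \ref{T1}(i) also gives the product of the two Gevrey weights in place of their sum.

\subsection{Main ideas of the proof}
Let $|k|\ge2$. The function $e^v(B-c)$ solves the homogeneous Rayleigh equation with $k=1$. It follows that for real $c=B(w)$ the Rayleigh form is positive on functions vanishing at $w$, while its imaginary part controls the value at $w$. So the form is coercive on the real axis. It is holomorphic in $c$, and the minimum principle extends the coercivity to all $c$. The limiting absorption principle then reduces to the Lax--Milgram lemma.

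Let $E$ be the Green's function with pole at the critical point $w$. The jump of the resolvent is a multiple of $E$, and by symmetry the multiple is obtained by pairing $E$ with the data. All the analysis therefore concerns $E$, which depends only on the background flow, so we may lose Gevrey radius freely. The data enter once, through a pseudodifferential operator of order zero, and this is why $\delta_1$ is not lost.

Several ingredients come from earlier work. The substitution based on $e^v(B-c)$ is that of Briggs, Daugherty and Levy \cite{BDL}, used in \cite{IJ} to exclude eigenvalues. The use of the imaginary part goes back to Rayleigh's criterion; see \cite{AH} for quantitative Rayleigh estimates for shear flows. The subtraction of $e^{|k|v}\Phi_0$ and the explicit solution for $|k|=1$ are in \cite{BCV}. From \cite{IJ} we take the variable $v-w$, the comparison of the potential with the constant $8$ by the maximum principle, and the observation that $\Gamma_k$ is generated by a point source (see also \cite{J,BCJ}). Separating the data from solutions of the homogeneous equation is in the spirit of \cite{WZZ,BCV,MZ}. What we add is the uniform coercivity, the barriers, and the reduction of all the bounds to $E$.

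\subsection{Organization of the paper}
Section \ref{S2} contains preliminaries and states the factorization, Proposition \ref{P}. We prove it for $|k|\ge2$ in Sections \ref{S3}--\ref{S5} and for $|k|=1$ in Section \ref{S6}. Section \ref{S7} deduces the two theorems.

\section{Preliminaries on Gevrey spaces and the background flow}\label{S2}

\subsection{Notations and conventions}
The sign of $k$ matters only in the factor $e^{-iktB}$, where it affects no estimate, so we assume $k\ge1$. We abbreviate $F=F_{0k}$, $M=M_k$, $\varkappa=\varkappa_k$, $\sigma=\sigma_k/c_\ast$ and $\varpi_w=\varpi_{\varkappa,w}$, and put $\|u\|_{H^1_k}^2=\|u'\|_{L^2}^2+k^2\|u\|_{L^2}^2$. The logarithm of $\varpi_w(v,v')$ is Lipschitz in all three variables, and
\begin{equation}\label{tri}
\varpi_w(v,v')\varpi_w(v',v'')\le\varpi_w(v,v''),\qquad \varpi_w(v,0)\ge\vartheta(v),
\end{equation}
with equality in the second bound if $v\ge-w_-$.

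We fix two more Gevrey-2 cutoffs: $\Phi^{\ast\ast}$, supported in $(-5,5)$ and equal to $1$ on $[-4,4]$, and $\chi$, supported in $(-1,1)$ with $\sum_{j\in\Z}\chi(\cdot-j)=1$. We use the interpolation inequality $\|u\|_{C^{1/4}}\le\theta\|u'\|_{L^2}+C_\theta\|u\|_{L^2}$, valid for any $\theta>0$, and the bound
\begin{equation}\label{pv}
\sup_{\eta\in\R}\Big|\PV\int_{-L}^Le^{i\eta x}g(x)\,\frac{dx}{x}\Big|\lesssim_L\|g\|_{C^{1/4}[-L,L]}.
\end{equation}
The latter follows by subtracting $g(0)$, since $\int_0^T x^{-1}\sin x\,dx$ is bounded in $T$.

\subsection{Gevrey spaces}
For a smooth function $f$ with values in a Banach space, and a positive function $m$, we write
\[
f\prec m\qquad\text{if}\qquad \|\partial^\alpha f(z)\|\le CR^{|\alpha|}(|\alpha|!)^2\,m(z)\quad\text{for all }\alpha
\]
at every point $z$ of the set in question. Here $C$ is an implied constant as above, while $R$ depends only on $\Omega$ and the cutoffs. Further dependence of $C$ and $R$ is shown by a subscript. We will use the elementary implication
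\begin{equation}\label{rec}
N_n\le CR^n(n!)^2+C\sum_{j=1}^n\binom njR^j(j!)^2N_{n-j}\ \ \forall n\quad\Longrightarrow\quad N_n\le C\big((1+C)R\big)^n(n!)^2 .
\end{equation}
Indeed, $b_n=N_nR^{-n}(n!)^{-2}$ satisfies $b_n\le C+C\sum_{j<n}b_j$.

\begin{lemma}\label{L1}
(i) If $f_1\prec m_1$ and $f_2\prec m_2$, then $f_1f_2\prec m_1m_2$.

(ii) If $T(z)$ are invertible operators (or scalars) with $T\prec m$ and $\|T^{-1}\|\lesssim1/m$, then $T^{-1}\prec1/m$.

(iii) If $f\prec m$ and $\nabla X\prec1$, then $f\circ X\prec m\circ X$. If $X:\R\to\R$ has $X'\prec1$ and $|X'|\gtrsim1$, then so does its inverse.

(iv) If $f\prec1$ on $\R$ is supported in an interval of bounded length, then $\|\widehat f(\xi)\|\lesssim e^{-\gamma|\xi|^{1/2}}$ with $\gamma=\gamma(R)>0$. Conversely, $\|f\|_\delta\le1$ implies $f\prec_\delta e^{-\delta\sqrt k/2}$.
\end{lemma}

\begin{proof}
Parts (i)--(iii) concern derivatives at a single point, so it is harmless that $m$ varies. Part (i) is the Leibniz rule, and (iii) is the standard stability of Gevrey classes under composition and inversion \cite{R,Y}. For (ii), differentiate $TT^{-1}=I$ and apply \eqref{rec} to $N_n=m\max_{|\alpha|=n}\|\partial^\alpha T^{-1}\|$. For (iv), integrate by parts $\lfloor e^{-1}(|\xi|/R)^{1/2}\rfloor$ times. The converse follows from Fourier inversion and the Cauchy--Schwarz inequality.
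\end{proof}

\begin{lemma}\label{L2}
Let $p(w,\eta)$ take values in a Hilbert space and vanish for $|w-w_\ast|\ge5$. Suppose that $p\prec m$ in the variable $w$, uniformly in $\eta$, with $m$ constant. Then
\[
Pf(w)=\frac1{2\pi}\int_\R e^{iw\eta}p(w,\eta)\widehat f(\eta)\,d\eta
\]
satisfies $\|Pf\|_\delta\lesssim m\|f\|_\delta$ for $0\le\delta\le\gamma(R)/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1}(iv), $\|\widehat{Pf}(\xi)\|\lesssim m\int e^{-\gamma|\xi-\eta|^{1/2}}|\widehat f(\eta)|\,d\eta$. Now use Young's inequality and $\langle k,\xi\rangle^{1/2}\le\langle k,\eta\rangle^{1/2}+|\xi-\eta|^{1/2}$.
\end{proof}

Only finitely many values of $R$ occur below in bounds without a subscript, and we take $\delta_0\le\gamma(R)/2$ for all of them. Choosing $p=\Phi^{\ast\ast}(w-w_\ast)g(w)$ gives
\begin{equation}\label{mult}
\|gf\|_{\delta_1,w_\ast}\lesssim m\|f\|_{\delta_1,w_\ast}\qquad\text{if $g\prec m$ on $[w_\ast-5,w_\ast+5]$.}
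\end{equation}
Writing $F=\sum_j\chi(\cdot-j)F^j$ with $F^j=\Phi^\ast(\cdot-j)F$, we also see that for all real $w_\ast$
\begin{equation}\label{Fb}
\|F\|_{\delta_1,w_\ast}\lesssim Me^{-\mu^\ast_\varkappa(w_\ast)_--(\varkappa+8)(w_\ast)_+}\le Me^{-8(w_\ast)_+}\vartheta(w_\ast).
\end{equation}

\subsection{Bounds on the background flow}
Assumption \ref{A1} gives $D<0$ and $D\prec e^{-8v_+}$. On $v\le0$ it gives $D-D_0\prec e^{2v}$ for a constant $D_0<0$. Differentiating $U/r=\int_0^1s\,\Omega(rs)\,ds$, we find
\begin{equation}\label{Bid}
B'(v)=e^{2v}\int_0^\infty e^{-4s}D(v-s)\,ds,\qquad B''+2B'=e^{2v}D .
\end{equation}
Hence $B'<0$ and
\begin{equation}\label{Bb}
B'\prec|B'|\approx e^{-2|v|},\qquad B\prec B\approx e^{-2v_+},\qquad B_0-B\prec B_0-B\approx e^{-2v_-}.
\end{equation}
The function $\tau=e^{2v}D/B'$ satisfies $\tau\prec e^{-4v_+}$, and $\inf_{v\le L}\tau>0$ for every $L$.

From now on $x=v-w$. We set
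\[
\beta(x,w)=B(v)-B(w)=\int_0^xB'(w+s)\,ds,\qquad V(x,w)=\frac{e^{2v}D(v)}{\beta(x,w)}=\tau(v)\frac{B'(v)}{\beta(x,w)}.
\]
The integral formula and \eqref{Bb} give, for any fixed $L\ge1$ and in the variables $(x,w)$,
\begin{equation}\label{beta}
\begin{aligned}
&\beta\prec|\beta|,\quad |\beta|\gtrsim|B'(v)|,\quad V\prec1&&\text{if }|x|\ge1/L,\\
&\beta/x\prec|\beta/x|\approx|B'(w)|,\quad xV\prec1&&\text{if }|x|\le L,\\
&\beta\gtrsim e^{-2v_+-2w_-}&&\text{if }x\le-1.
\end{aligned}
\end{equation}
For the last line, integrate $|B'|$ over $[v,v+1]$ if $v\ge0$, and over the unit interval with right endpoint $\min\{w,1\}$ if $v<0$.

\subsection{The factorization}
With $\Pi=\sigma e^{kv}\Phi_0+\Gamma_c$, equation \eqref{ray} becomes
\begin{equation}\label{ray2}
(k^2-\partial_v^2)\Gamma_c+\frac{e^{2v}D}{B-c}\,\Gamma_c=\frac{e^{2v}F}{B-c}+G,\qquad G=\sigma e^{kv}(2k\Phi_0'+\Phi_0'').
\end{equation}
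We call a real function $X(y,\rho)$, with $y\in\R$ and $\rho$ in an interval, {\it admissible} if
\[
X(0,\rho)=0,\qquad |\partial_yX|\gtrsim1,\qquad \nabla X\prec_X1 .
\]

\begin{proposition}\label{P}
(a) For $c\in\C\setminus[0,B_0]$ equation \eqref{ray2} has a solution $\Gamma_c\in H^1$ such that $c\mapsto\Gamma_c(v)$ is holomorphic and
\[
k\|\Gamma_c\|_{L^2}+\|\Gamma_c\|_{L^\infty}\lesssim M\qquad\text{for }|c|\le B_0+1 .
\]
The limits $\Gamma^\pm(v,w)=\lim_{\epsilon\to0+}\Gamma_{B(w)\mp i\epsilon}(v)$ exist for all $v,w$.

(b) Let $\digamma_k(w)=\frac12(\Gamma^++\Gamma^-)(w,w)$. Then \eqref{T1.3} holds, and $\Theta_k(x,w)=a(w)E(x,w)$, where $E$ does not depend on the data and
\[
\|a\|_{\delta_1,w_\ast}+\|\digamma_k\|_{\delta_1,w_\ast}\lesssim M\vartheta(w_\ast).
\]

(c) For admissible $X$, the map $(\rho,w)\mapsto E(X(\cdot,\rho),w)\in H^1_k$ is $\prec_X1$.

(d) $E\prec e^{-k/2}\varpi_w(x+w,w)$ on $|x|\ge2$, in the variables $(x,w)$.
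\end{proposition}

\section{The limiting absorption principle}\label{S3}

In Sections \ref{S3}--\ref{S5} we assume $k\ge2$. For $c\in\C\setminus(0,B_0)$ and $w\in\R$ define
\begin{equation}\label{I}
\mathcal I_c(g)=\int_\R\frac{B'g}{B-c}\,dv,\qquad \mathcal I_{B(w)\mp i0}(g)=\PV\int_\R\frac{B'g}{B-B(w)}\,dv\pm i\pi g(w).
\end{equation}
Below, ``all $c$'' includes the boundary points $B(w)\mp i0$.

\begin{lemma}\label{L3}
For all $c$ we have $|\mathcal I_c(g)|\lesssim\|g\|_{L^1}+\|g\|_{C^{1/4}}$. Moreover $\mathcal I_{B(w)\mp i\epsilon}(g)\to\mathcal I_{B(w)\mp i0}(g)$ as $\epsilon\to0+$.
\end{lemma}

\begin{proof}
If $\re c\notin(0,B_0)$, then $|B'|\lesssim\min\{B,B_0-B\}\le|B-c|$. If $\re c=B(w)$, write
\[
\mathcal I_c(g)=\int_\R\frac{B'}{B-c}\big(g-g(w)\mathbf 1_{|v-w|<1}\big)\,dv+g(w)\log\frac{B(w+1)-c}{B(w-1)-c}.
\]
By \eqref{beta}, $|B'/(B-c)|\lesssim1+|v-w|^{-1}$ and the logarithm is bounded. The limit follows by dominated convergence.
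\end{proof}

The weak form of \eqref{ray2} is $\mathcal Q_c(\Gamma_c,\varphi)=\ell_c(\varphi)$, where
\[
\mathcal Q_c(u,\varphi)=\int_\R(u'\varphi'+k^2u\varphi)\,dv+\mathcal I_c(\tau u\varphi),\qquad \ell_c(\varphi)=\mathcal I_c\Big(\frac{e^{2v}F\varphi}{B'}\Big)+\int_\R G\varphi\,dv .
\]
The form $\mathcal Q_c$ is bilinear and symmetric. By Lemma \ref{L3} and \eqref{Fb}, for all $c$,
\[
|\mathcal Q_c(u,\varphi)|\lesssim\|u\|_{H^1_k}\|\varphi\|_{H^1_k},\qquad |\ell_c(\varphi)|\lesssim M\|\varphi\|_{H^1_k}.
\]

\begin{proposition}\label{coer}
There is $K>0$, depending only on $\Omega$, such that for all $c$ and $u\in H^1(\R)$,
\[
\re\mathcal Q_c(u,\overline u)+K|\im\mathcal Q_c(u,\overline u)|\gtrsim\|u\|^2_{H^1_k}.
\]
\end{proposition}

\begin{proof}
Write $Q_c(u)=\mathcal Q_c(u,\overline u)$. Passing from $k=2$ to general $k$ adds $(k^2-4)\|u\|_{L^2}^2$, so we take $k=2$. By conjugation it suffices to treat the lower half-plane and its boundary points $c=\lambda-i0$, $\lambda\in\R$. We prove that there
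\begin{equation}\label{co}
\re Q_c(u)+K\im Q_c(u)\ge\gamma\|u\|_{H^1}^2 .
\end{equation}

{\bf Step 1: positivity.} Let $c=\lambda-i0$. By \eqref{Bid}, $h=e^v(B-\lambda)$ satisfies $h''=h+e^{2v}Dh/(B-\lambda)$. If $u\in C_0^\infty$ is supported where $h\ne0$, an integration by parts gives
\[
Q_c(u)=\int_\R h^2|(u/h)'|^2\,dv+3\|u\|_{L^2}^2\ge3\|u\|_{L^2}^2 .
\]
Lemma \ref{L3} and interpolation also give $Q_c(u)\ge\frac12\|u'\|_{L^2}^2-C\|u\|_{L^2}^2$. Combining the two bounds and using density, we obtain
\begin{equation}\label{co1}
Q_c(u)\ge\gamma_1\|u\|_{H^1}^2\qquad\text{if }\lambda\notin(0,B_0),\text{ or if }\lambda=B(w)\text{ and }u(w)=0 .
\end{equation}

{\bf Step 2: the spectrum.} Let $c=\lambda-i0$ with $\lambda=B(w)$. By \eqref{I}, $\im Q_c(u)=\pi\tau(w)|u(w)|^2\ge0$. Since $\tau/B\prec1$, Lemma \ref{L3} gives
\[
|Q_c(u)-Q_0(u)|=\lambda\,\big|\mathcal I_c(\tau|u|^2/B)\big|\lesssim\lambda\|u\|_{H^1}^2 .
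\]
So \eqref{co1} for $Q_0$ implies \eqref{co} when $\lambda\le\lambda_0$, for a small $\lambda_0>0$. When $\lambda\ge\lambda_0$ we have $\tau(w)\gtrsim1$. Applying \eqref{co1} to $u-u(w)e^{-|v-w|}$ and using the boundedness of $\mathcal Q_c$, we get
\[
\re Q_c(u)\ge\tfrac14\gamma_1\|u\|_{H^1}^2-C|u(w)|^2 .
\]
Thus \eqref{co} holds for all real $\lambda$ if $K$ is large.

{\bf Step 3: the half-plane.} Fix $u\in C_0^\infty$. The left side of \eqref{co} equals $\re[(1-iK)Q_c(u)]$, a bounded harmonic function on $\im c<0$. It is the Poisson integral of its boundary values, which we have just bounded below. This proves \eqref{co}, and density completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}(a)]
By the Lax--Milgram lemma, for all $c$ there is a unique $\Gamma_c\in H^1$ with $\mathcal Q_c(\Gamma_c,\cdot)=\ell_c$, and $\|\Gamma_c\|_{H^1_k}\lesssim M$. Off $[0,B_0]$ it is holomorphic in $c$, because $\mathcal Q_c$ and $\ell_c$ are. Any sequence $\epsilon\to0+$ has a subsequence along which $\Gamma_{B(w)\mp i\epsilon}$ converges weakly in $H^1$ and strongly in $C^{1/4}_{\rm loc}$. Testing with $\varphi\in C_0^\infty$ and using Lemma \ref{L3}, we see that the limit is $\Gamma_{B(w)\mp i0}$. Hence the whole family converges.
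\end{proof}

\section{Bounds on the Green's function}\label{S4}

We define $E(\cdot,w)\in H^1$ by $\mathcal Q_{B(w)-i0}(E(\cdot-w,w),\varphi)=\varphi(w)$. In the variable $x$ this reads
\begin{equation}\label{E}
\int_\R(\partial_xE\,\varphi'+k^2E\varphi)\,dx+\PV\int_\R VE\varphi\,dx+i\pi\tau(w)E(0,w)\varphi(0)=\varphi(0).
\end{equation}

\subsection{Regularity}
\begin{proof}[Proof of Proposition \ref{P}(c)]
Substitute $x=X(y,\rho)$ and let $J=|\partial_yX|$. This preserves the principal value and changes the $H^1_k$ norm by a bounded factor. The form in \eqref{E} becomes
\[
\int_\R(J^{-1}u'\varphi'+k^2Ju\varphi)\,dy+\PV\int_\R JV(X,w)u\varphi\,dy+i\pi\tau(w)u(0)\varphi(0).
\]
It defines an operator $T(\rho,w):H^1_k\to(H^1_k)^\ast$, and $\|T^{-1}\|\lesssim_X1$ by Proposition \ref{coer}.

The functions $J^{\pm1}$ and $\tau$ are $\prec_X1$. So is $y/X$, because $X/y=\int_0^1\partial_yX(sy,\rho)\,ds$. By \eqref{beta}, $JV(X,w)\prec_X1$ on $|y|\ge1$ and $yJV(X,w)\prec_X1$ on $|y|\le1$. Together with \eqref{pv} this gives $T\prec_X1$. Now apply Lemma \ref{L1}(ii) to $E(X(\cdot,\rho),w)=T^{-1}\delta$.
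\end{proof}

The choice $X=y$ shows that $w\mapsto E(\cdot,w)\in H^1_k$ is $\prec1$. The choice $X=y+\rho\sin(\pi y/2)$, $|\rho|\le1/2$, evaluated at $y=\pm1$, shows that in the variables $(x,w)$
\begin{equation}\label{bdry}
E\prec1\qquad\text{at }x=\pm1 .
\end{equation}

\subsection{Decay}
On the half-lines $\pm x\ge1$ we have $HE=0$, where $H=k^2-\partial_x^2+V$. Let $\nu_k(x)=\mu_k$ for $0<x<w_-$ and $\nu_k(x)=k$ otherwise, so that $\varpi_{k,w}(x+w,w)=\exp(-|\int_0^x\nu_k|)$. Set
\[
\Lambda=\frac{|B'(v)|}{B_0-B(w)}\quad\text{for }x\le-1,\qquad \Lambda=e^{-2|v|}+e^{-2x}\mathbf 1_{v\le0}\quad\text{for }x\ge1 .
\]

\begin{lemma}\label{bar}
On each half-line $\pm x\ge1$ we have $\nabla_{x,w}V\prec\Lambda$. Moreover, for each $w$ there is a function $W\in H^2$ on the half-line such that, uniformly in $k\ge2$ and $w$,
\[
HW\gtrsim\Lambda W,\qquad W\approx\exp\Big(-\Big|\int_{\pm1}^x\nu_k\Big|\Big).
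\]
\end{lemma}

\begin{proof}
{\bf Case 1: $x\le-1$.} Here $V\prec e^{-4v_+}|B'(v)|/\beta\lesssim\Lambda$ by \eqref{beta}. The function $b=\beta/(B_0-B(w))$ takes values in $(0,1)$, and $\partial_xb=-\Lambda$. By \eqref{Bid}, $\partial_x^2b+2\partial_xb=Vb$. For $W=e^{k(x+1)}(b+\theta)$ we therefore get
\[
HW=e^{k(x+1)}\big[2(k-1)\Lambda+\theta V\big]\ge e^{k(x+1)}\Lambda,
\]
provided that the constant $\theta>0$ is small enough.

{\bf Case 2: $x\ge1$.} Here $V>0$, and $V\prec e^{-4v}$ for $v\ge0$. For $v\le0$ we compare $V$ with $V_\infty=-e^{2v}D/(B_0-B(v))$. By \eqref{Bid},
\[
e^{-2v}(B_0-B(v))=-\int_0^\infty\!\!\int_0^\infty e^{-2s-4s'}D(v-s-s')\,ds\,ds',
\]
so $D-D_0\prec e^{2v}$ implies $V_\infty-8\prec e^{2v}$. Also $V\ge V_\infty\gtrsim1$ and
\[
V-V_\infty=V\,\frac{B_0-B(w)}{B_0-B(v)}\prec e^{-2x},\qquad V-V_\infty\gtrsim e^{-2x}.
\]
This proves $\nabla V\prec\Lambda$. It also gives $V-8\ge\gamma e^{-2x}-C_1e^{2v}$ for $v\le0$, with some $\gamma>0$ and $C_1\ge3$.

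Now let
\[
\nu=\max\big\{\mu_k-C_1e^{2v},\ k-e^{-2v_+}\big\},\qquad W=\exp\Big(-\int_1^x\nu\Big).
\]
Since $|\nu-\nu_k|\le C_1e^{-2|v|}$ is integrable, $W$ has the stated size. The function $\nu$ is Lipschitz, and $HW/W=k^2+V+\nu'-\nu^2$ almost everywhere. There are three regions.
\begin{itemize}
\item Where $\nu=\mu_k-C_1e^{2v}$ we have $v<0$ and $\mu_k+\nu\ge4$. Hence
\[
HW/W=V-8+C_1e^{2v}(\mu_k+\nu-2)\ge\gamma e^{-2x}+C_1e^{2v}.
\]
\item Where $\nu=k-1$ and $v\le0$ we have $HW/W\ge2k-1\ge3$.
\item Where $v\ge0$ we have $\nu=k-e^{-2v}$, and $HW/W\ge\nu'=2e^{-2v}$.
\end{itemize}
In each region $HW/W\gtrsim\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}(d)]
Fix $w$ and one of the half-lines $I$. We first record a comparison principle. Suppose that $u\in H^2(I)$ satisfies $|Hu|\le N\,HW$ on $I$ and $|u|\le NW$ at the endpoint. For real $s$ the function $z=(\re(e^{is}u)-NW)_+$ lies in $H^1_0(I)$ and satisfies
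\[
\int_I\big(z'^2+(k^2+V)z^2\big)\,dx\le0 .
\]
Extending $z$ by zero and applying Proposition \ref{coer}, we get $z=0$. Hence $|u|\le NW$ on $I$.

By part (c) and the equation $HE=0$, all derivatives $\partial^\alpha E$ in $(x,w)$ lie in $H^2(I)$, and
\[
H\partial^\alpha E=-\sum_{0\ne\alpha'\le\alpha}\binom{\alpha}{\alpha'}\partial^{\alpha'}V\,\partial^{\alpha-\alpha'}E .
\]
Let $N_n=\max_{|\alpha|=n}\sup_I|\partial^\alpha E|/W$. By Lemma \ref{bar}, \eqref{bdry} and the comparison principle, the $N_n$ are finite and satisfy the hypothesis of \eqref{rec}. Thus $E\prec W$.

Finally $\nu_k-\nu_\varkappa\ge(k-\varkappa)/2$, because $\frac{d}{ds}\sqrt{s^2+8}\ge\frac12$ for $s\ge2$. Since $\varkappa\le k^\dagger$, this gives $W\lesssim e^{-k/2}\varpi_w(x+w,w)$ for $|x|\ge2$.
\end{proof}

\section{Bounds on the spectral density function}\label{S5}

\begin{proof}[Proof of Proposition \ref{P}(b)]
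{\bf Step 1: the factorization.} Fix $w$, and let $\mathcal Q^{\rm pv}$, $\ell^{\rm pv}$ be $\mathcal Q_c$, $\ell_c$ with only the principal value kept in \eqref{I}. The equations for $\Gamma^\pm=\Gamma^\pm(\cdot,w)$ read
\[
\mathcal Q^{\rm pv}(\Gamma^\pm,\varphi)=\ell^{\rm pv}(\varphi)\pm i\pi\frac{e^{2w}}{B'(w)}\big(F(w)-D(w)\Gamma^\pm(w,w)\big)\varphi(w).
\]
Subtracting one from the other gives \eqref{T1.3}. Adding $i\pi\tau(w)\Gamma_k(w,w)\varphi(w)$ to both sides of \eqref{T1.3} gives $\mathcal Q_{B(w)-i0}(\Gamma_k,\varphi)=a(w)\varphi(w)$, where
\[
a(w)=2\pi\frac{e^{2w}}{B'(w)}\big(F(w)-D(w)\Gamma^-(w,w)\big).
\]
By uniqueness, $\Theta_k=aE$. We have $e^{2w}/B'\prec e^{4w_+}$ and $D\prec e^{-8w_+}$. In view of \eqref{mult} and \eqref{Fb}, it remains to prove
\begin{equation}\label{diag}
\big\|w\mapsto\Gamma^\pm(w,w)\big\|_{\delta_1,w_\ast}\lesssim M\vartheta(w_\ast).
\end{equation}

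{\bf Step 2: the diagonal values.} We treat $\Gamma^+$. For $\Gamma^-$, replace $E$ by $\overline E$ and $i0$ by $-i0$. By the symmetry of the form, $\Gamma^+(w,w)=\ell_{B(w)-i0}(E(\cdot-w,w))$. Insert $F=\sum_j\chi(\cdot-j)F^j$ and expand $F^j(x+w)$ by Fourier inversion. This gives
\[
\Phi^\ast(w-w_\ast)\Gamma^+(w,w)=\sum_{j\in\Z}P_jF^j(w)+\Phi^\ast(w-w_\ast)\int_\R G(x+w)E(x,w)\,dx,
\]
where $P_j$ is the operator of Lemma \ref{L2} with symbol
\[
p_j(w,\eta)=\Phi^\ast(w-w_\ast)\int_\R\frac{e^{2(x+w)}\chi(x+w-j)}{\beta(x,w)+i0}\,E(x,w)\,e^{ix\eta}\,dx .
\]
We claim that, uniformly in $\eta$,
\[
p_j\prec e^{4j_+}\varpi_{w_\ast}(j,w_\ast).
\]
If $|j-w_\ast|\ge7$, then $|x|\ge2$ in the integral, and the claim follows from part (d) and $e^{2v}/\beta\prec e^{4v_+}$. Otherwise $|x|\le12$ and the weight $\varpi_{w_\ast}(j,w_\ast)$ is $\approx1$. In this case $(\beta+i0)^{-1}=(x/\beta)(x-i0)^{-1}$ with $xe^{2v}/\beta\prec e^{4j_+}$, and the claim follows from \eqref{pv} and part (c) with $X=y$.

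By \eqref{tri}, $\varpi_{w_\ast}(j,w_\ast)\le\vartheta(w_\ast)/\vartheta(j)$. Lemma \ref{L2} and Assumption \ref{A2} now give
\[
\sum_j\|P_jF^j\|_{\delta_1}\lesssim M\vartheta(w_\ast)\sum_je^{-(\mu^\ast_\varkappa-\mu_\varkappa)j_--4j_+}\lesssim M\vartheta(w_\ast),
\]
since $\mu_\varkappa^\ast>\mu_\varkappa$ for $\varkappa\ge2$.

The function $G$ is supported in $[-2,-1]$ and vanishes unless $k\le k^\dagger$. By parts (c) and (d), the term containing $G$ is $\prec M\vartheta(w_\ast)$, and Lemma \ref{L1}(iv) bounds its norm. This proves \eqref{diag}.
\end{proof}

\section{The explicitly solvable case: $|k|=1$}\label{S6}

We prove Proposition \ref{P} for $k=1$, where $\vartheta(w)=e^{-3w_--w_+}$. The resulting formula \eqref{G1} is that of \cite[Proposition 6.1]{IJ}.

{\bf Step 1: the function $\digamma_1$.} Let
\[
N(v)=\int_{-\infty}^ve^{3s}f_0^1(s)\,ds,\qquad n=\frac{e^{-v}N}{B'},\qquad \digamma=n-\sigma e^v\Phi_0,\qquad \widetilde F=F-\sigma e^{-v}B'\Phi_0' .
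\]
By \eqref{Bid}, $e^{3v}f_0^1=e^{3v}\widetilde F+\sigma(e^{2v}B'\Phi_0)'$. Together with the orthogonality condition this gives
\[
\digamma(v)=\frac{e^{2v}}{B'(v)}\int_{-\infty}^0e^{3s}\widetilde F(v+s)\,ds=-\frac{e^{2v}}{B'(v)}\int_0^\infty e^{3s}\widetilde F(v+s)\,ds .
\]
The function $\widetilde F$ also satisfies \eqref{Fb}. We apply Minkowski's inequality and \eqref{mult} to the first formula if $w_\ast\le0$, and to the second if $w_\ast>0$. The result is
\begin{equation}\label{F1}
\|\digamma\|_{\delta_1,w_\ast}+e^{8(w_\ast)_+}\|F-D\digamma\|_{\delta_1,w_\ast}\lesssim M\vartheta(w_\ast).
\end{equation}
Consequently $g=e^v(F-D\digamma)/(B')^2$ satisfies $|g|+|g'|\lesssim Me^{-4v_+}$. Since $F-D\digamma=f_0^1-Dn$, a differentiation using \eqref{Bid} shows that $(e^{-v}n)'=B'g$.

{\bf Step 2: the resolvent.} For $c\notin[0,B_0]$ and $h=e^v(B-c)$, equation \eqref{ray} reads $-(h^2(\Pi/h)')'=N'$. It is solved by $\Pi=h\int_v^\infty Nh^{-2}\,ds$. This function is holomorphic in $c$, and it lies in $H^1$ because $N=O(e^{-4v_--6v_+})$. For $c\notin\R$, two integrations by parts give
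\begin{equation}\label{res1}
\Gamma_c(v)=\digamma(v)-e^v(B(v)-c)\int_v^\infty g'(s)\big[\log(B(s)-c)-\log(B(v)-c)\big]\,ds .
\end{equation}
Let $|c|\le B_0+1$. Then $(B(v)-c)\log(B(v)-c)$ is bounded. Taking $B(s)$ as the variable of integration shows that $\int_{s_0}^{s_0+1}|\log(B(s)-c)|\,ds\lesssim\langle s_0\rangle$. Hence
\[
|\Gamma_c-\digamma|\lesssim M\langle v\rangle^2e^{-|v|},
\]
and this extends to real $c\notin[0,B_0]$ by continuity. The limits in \eqref{res1} exist by dominated convergence, which proves (a).

{\bf Step 3: the jump.} By \eqref{res1}, $\Gamma^\pm(w,w)=\digamma(w)$, so $\digamma_1=\digamma$. For $c=B(w)\mp i0$ the bracket in \eqref{res1} has imaginary part $\pm\pi\mathbf 1_{v<w<s}$. Therefore
\begin{equation}\label{G1}
\Gamma_1(v,w)=2\pi g(w)\,e^v(B(v)-B(w))\,\mathbf 1_{v<w}.
\end{equation}
This function solves the homogeneous equation for $v\ne w$. Its derivative drops by $2\pi g(w)e^wB'(w)$ at $v=w$, which is \eqref{T1.3}. We have $\Theta_1=aE$ with
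\[
E=\frac{e^x\beta(x,w)}{B_0-B(w)}\,\mathbf 1_{x<0},\qquad a=2\pi\frac{e^{2w}(B_0-B)}{(B')^2}(F-D\digamma).
\]
Since $e^{2w}(B_0-B)/(B')^2\prec e^{6w_+}$, part (b) follows from \eqref{F1}. By \eqref{Bb}, $E\prec e^x$ on $x\le0$. This gives (d). It also gives (c), because $|X|\gtrsim|y|$ and $E(X(0,\rho),w)=0$ for all $\rho,w$. \qed

\section{Proof of main theorems}\label{S7}

\subsection{Proof of Theorem \ref{T1}}
The bound \eqref{T1.0}, the convergence in $L^2_{\rm loc}$ (by bounded convergence) and part (iii) follow at once from Proposition \ref{P}(a),(b). Put $a_\ast=a\,\Phi^\ast(\cdot-w_\ast)$, so that $\|a_\ast\|_{\delta_1}\lesssim M\vartheta(w_\ast)$.

{\it (i) and (ii).} We have $\Theta^{w_\ast}_{k,v_\ast}=a_\ast p$ with
\[
p=E(x,w)\Phi^\ast(x-v_\ast)(1-\Phi^\ast(x))\Phi^{\ast\ast}(w-w_\ast)\prec e^{-k/2}\varpi_{w_\ast}(v_\ast+w_\ast,w_\ast).
\]
Regard $p$ as a function of $w$ with values in the Hilbert space with norm $\|(k+|\xi|)e^{\delta_0\langle k,\xi\rangle^{1/2}}\widehat u\|_{L^2}$. Lemma \ref{L1}(iv), applied in $x$ to each $\partial_w^np$, shows that $p\prec\varpi_{w_\ast}(v_\ast+w_\ast,w_\ast)$ in this space. Here the factor $e^{-k/2}$ absorbs $ke^{\delta_0\sqrt k}$. Lemma \ref{L2} now gives (i), even with the product of the two weights.

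For (ii), apply Lemma \ref{L2} to $p=E\,\Phi^\ast(x)\Phi^{\ast\ast}(w-w_\ast)$, which is $\prec1$ with values in $H^1_k$.

{\it (iv).} Keep $\zeta$ on $[-9,9]$ and extend it to $\R$, using a Gevrey cutoff to interpolate between $\zeta'$ and the constant $\zeta'(0)$. Then $X=\zeta(y+\rho)-\zeta(\rho)$ is admissible.

For the weight in $\eta$, fix $\rho$. Composition with $X(\cdot,\rho)$ is bounded on $H^1_k$ and commutes with $\partial_w$. So the proof of (ii) applies with the same $R$, and we integrate in $\rho$.

For the weight in $\xi$, fix $w$. By Proposition \ref{P}(c) and Lemma \ref{L1}(iv), the Fourier transform in $\rho$ of $\Phi^\ast(y)\Phi^\ast(\rho)E(X,w)$ has $H^1_k$ norm $\lesssim_Ae^{-\gamma_A|\xi|^{1/2}}$. Moreover $\|a_\ast\|_{L^2}\lesssim e^{-\delta_1\sqrt k}M\vartheta(w_\ast)$. We may therefore take $\delta_1'=\min\{\delta_1,\gamma_A/2\}$.

{\it (v).} The operator $L=B+e^{2v}D(k^2-\partial_v^2)^{-1}$ is bounded on $L^2$, and $e^{2v}f_k(t)=e^{-iktL}(e^{2v}f_0^k)$ by \eqref{evol}. For nonreal $c$ with $|c|>\|L\|$, the function $(k^2-\partial_v^2)^{-1}(L-c)^{-1}(e^{2v}f_0^k)$ solves \eqref{ray}. By uniqueness it equals $\sigma e^{kv}\Phi_0+\Gamma_c$. Cauchy's formula on a large circle thus gives
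\[
\phi_k(t,v)=\frac1{2\pi i}\oint e^{-iktc}\,\Gamma_c(v)\,dc .
\]
By Proposition \ref{P}(a) we can deform the circle to the boundary of $[-\epsilon,B_0+\epsilon]\times[-\epsilon,\epsilon]$ and let $\epsilon\to0$ by bounded convergence. With $c=B(w)$ the limit is
\[
\frac1{2\pi i}\int_\R e^{-iktB(w)}(\Gamma^+-\Gamma^-)(v,w)\,|B'(w)|\,dw,
\]
which is the stated formula. \qed

\subsection{Proof of Theorem \ref{T2}}
{\bf Step 1: the local part.} Fix $v_\ast$. Let $z(w)=(B(w)-B(v_\ast))/B'(v_\ast)$ for $|w-v_\ast|\le9$. Extend $z$ to $\R$ as above, so that $z'\prec1$ and $z'\approx1$, and let $\zeta=z^{-1}$. Then $X(s,\rho)=\zeta(\rho)-\zeta(\rho+s)$ is admissible, uniformly in $v_\ast$.

Insert \eqref{T1.3} in the definition of $f_k^1$ and substitute $w=\zeta(z(v)+s)$. For $|v-v_\ast|\le4$ we get
\begin{equation}\label{f1}
e^{iktB(v)}f_k^1=F(v)-D(v)\digamma_k(v)+\frac{D(v)}{2\pi}\,\PV\int_{-L}^Le^{-iktB'(v_\ast)s}\,Y(s,s,z(v))\,\frac{ds}s,
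\end{equation}
where $L\lesssim1$ and
\[
Y(s,s',\rho)=\Phi^\ast(X(s,\rho))\,E\big(X(s,\rho),\zeta(\rho+s')\big)\,a\big(\zeta(\rho+s')\big).
\]
The term $F-D\digamma_k$ has the required bound by \eqref{mult}, \eqref{Fb} and Proposition \ref{P}(b).

By Proposition \ref{P}(b),(c) and Lemma \ref{L1},
\[
Y\prec_{\delta_1}m:=e^{-\delta_1\sqrt k/2}M\vartheta(v_\ast)
\]
as a function of bounded $(s',\rho)$ with values in $C^{1/4}_s$. Restricting to $s'=s$ costs one derivative in $s'$, so $Y(s,s,\rho)\prec_{\delta_1}m$ in $\rho$, with values in $C^{1/4}_s$. By \eqref{pv}, the last term in \eqref{f1} is $\prec_{\delta_1}e^{-8(v_\ast)_+}m$ in $v$, uniformly in $t$. Lemma \ref{L1}(iv) gives the bound on $f_k^1$.

{\bf Step 2: the nonlocal part.} By \eqref{T1.3},
\[
f_k^2(t,v)=-\frac1{2\pi}\int_\R e^{-iktB(w)}Z(v,w)a(w)B'(w)\,dw,\qquad Z=\frac{D(v)(1-\Phi^\ast(x))E(x,w)}{\beta(x,w)}.
\]
We claim that for $|x|\ge2$
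\begin{equation}\label{wt}
|B'(v)|\,\vartheta(w)\varpi_w(v,w)\lesssim|\beta(x,w)|\,\vartheta(v).
\end{equation}
By \eqref{tri}, $\vartheta(w)\varpi_w(v,w)\le\varpi_w(v,0)$. If $v\ge-w_-$, the right side equals $\vartheta(v)$, and we use $|\beta|\gtrsim|B'(v)|$. If $v<-w_-$, it is at most $e^{-2(v+w_-)}\vartheta(v)$ because $\mu_\varkappa-\varkappa\le2$, and we use the last line of \eqref{beta}. This proves \eqref{wt}.

We have $|\partial_w^ia|\lesssim M\vartheta(w)$ for $i\le2$. With Proposition \ref{P}(d) and \eqref{wt} this shows that, in the variable $v$ and uniformly in $w$,
\[
\partial_w^i(Za)\prec Me^{-k/2}e^{-8v_+}\vartheta(v)/|B'(v)|,\qquad i\le2 .
\]
For any $u\in C^2$, integrating by parts either twice or not at all gives
\[
\Big|\int_\R e^{-iktB}u\,B'\,dw\Big|\le\sum_j\Big|\int_\R e^{-iktB}\chi(\cdot-j)\,u\,B'\,dw\Big|\lesssim\sum_j\frac{e^{-2|j|}\|u\|_{C^2}}{1+t^2e^{-4|j|}}\lesssim\frac{\|u\|_{C^2}}{\langle t\rangle}.
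\]
Applying this to $u=\partial_v^n(Za)$ for every $n$, we obtain
\[
f_k^2(t)\prec\langle t\rangle^{-1}Me^{-k/2}e^{-8v_+}\vartheta(v)/|B'(v)| .
\]
Lemma \ref{L1}(iv) gives the bound on $f_k^2$, and the proof is complete. \qed

\end{document}
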